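\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}

\title[Three-way marginals of latent class models]{Non-defectivity of three-way marginals of latent class models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sufficiently large latent class model, whose observed variables have equally many states, is generically recoverable from its three-way marginals exactly when the parameter count allows it. This settles a conjecture of Flores, Usevich and Brie in all but finitely many cases. As a corollary, we obtain generic identifiability up to one class below the parameter count.
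\end{abstract}

\maketitle

\section{Introduction}

A \emph{latent class model} with $R$ classes describes the joint law of $M$ discrete random variables as a mixture of $R$ product distributions. When $M$ is large the full probability tensor cannot be estimated from data, while its three-way marginals can. One therefore asks for which $R$ these marginals determine the model. The model is called \emph{recoverable} if general parameters are determined up to finitely many choices, and \emph{identifiable} if they are determined up to the order of the classes. Geometrically, recoverability is the non-defectivity of a secant variety of a linear projection of a Segre variety.

For $M=3$ there is only one marginal, and for variables with equally many states the answer is T.~Lickteig's theorem on cubical tensors \cite{Lic}. For more variables, N.~Kargas, N.~D.~Sidiropoulos and X.~Fu \cite{KSF} proved identifiability for a number of classes that is quadratic in the number $n$ of parameters of a product distribution. They gather the variables into three groups and apply uniqueness results for three-way tensors. Such an argument discards most of the marginals and cannot go beyond $(1/27+o(1))n^2$ classes, whereas for large $M$ the parameter count allows about $n^2/6$.

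P.~Flores, K.~Usevich and D.~Brie \cite{FUB} computed the rank of the Jacobian of the model in many examples. They conjectured that, when all three-way marginals are used, the necessary condition given by the parameter count is also sufficient for recoverability \cite[Conjecture~6.3]{FUB}. The general estimate of A.~Taveira Blomenhofer and A.~Casarotti for invariant varieties \cite{TBC}, applied to the trilinear part of the marginals, comes within $O(n)$ classes of this bound. Our goal is to reach the bound itself.

Suppose that the $j$-th variable has $I_j\ge2$ states. Set $e_j=I_j-1$ and
\[
 n=\sum_j e_j,\qquad
 N=1+\sum_j e_j+\sum_{i<j}e_ie_j+\sum_{i<j<k}e_ie_je_k .
\]
The model has $R(n+1)-1$ parameters, and its three-way marginals lie in an affine space of dimension $N-1$. Hence a recoverable model satisfies
\begin{equation}\label{eq:count}
 R(n+1)\le N .
\end{equation}

\begin{theorem}\label{thm:main}
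There are absolute constants $n_*$ and $L$ with the following property. Let $n\ge n_*$ and assume that either
\begin{enumerate}
\item[(a)] $M\ge4$ and $I_1=\dots=I_M$, or
\item[(b)] $I_j-1\le n/L$ for every $j$.
\end{enumerate}
Then the model with $R$ classes is recoverable from its three-way marginals if and only if \eqref{eq:count} holds.
\end{theorem}

Case (a) is the setting of the conjecture, and it covers all but finitely many pairs $(M,I)$. Case (b) allows the numbers of states to be different.

The proof, presented in Section~\ref{sec:proof}, is an induction by the Horace method. As in the treatment of cubics by M.~C.~Brambilla and G.~Ottaviani \cite{BO}, we specialize points to a subspace of codimension larger than one. Each step leaves simple points behind, and we let them accumulate, following the idea behind the asymptotic theorem of J.~Alexander and A.~Hirschowitz \cite{AH00}. In the end only the estimate of \cite{TBC} is needed; the use of this estimate in place of base cases in a Horace induction is due to H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto \cite{ABGO}. The main difficulty is that the number of conditions must match exactly at every step. We achieve this by exploiting the defectivity of quadrics: we create a prescribed number of relations in the residual problem, and each of them gives one extra condition on the trace.

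By a theorem of A.~Massarenti and M.~Mella \cite{MM}, we also obtain an almost optimal uniqueness result.

\begin{corollary}\label{cor:ident}
Under the hypotheses of Theorem~\ref{thm:main}, if $(R+1)(n+1)\le N$, then the model with $R$ classes is identifiable from its three-way marginals.
\end{corollary}

Some restriction on the size is necessary, since \eqref{eq:count} is not sufficient for four binary variables. This is the only binary exception, see Remark~\ref{rem:binary}. We have not computed $n_*$, and our argument does not decide the finitely many remaining cases with $I\ge3$.

\begin{question*}
Is \eqref{eq:count} sufficient for recoverability for all $M\ge4$ and $I\ge3$?
\end{question*}

\section{Tools and Background}\label{sec:tools}

We work over $\C$.

\begin{notation}
A \emph{format} is a set of $n$ variables divided into \emph{blocks} of sizes $e_1,\dots,e_M$. For a set $S$ of variables, $P_k(S)$ is the space of polynomials in $S$ of degree at most $k$ which have degree at most one in each block. We omit $S$ when it consists of all the variables, so that $\dim P_3=N$. We write $D_\xi$ for the derivative in the direction $\xi$.

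A \emph{simple point} $a\in\C^n$ imposes the condition $f(a)=0$. A \emph{double point} imposes the $n+1$ conditions $f(a)=0$ and $df(a)=0$.
\end{notation}

\begin{remark}\label{rem:terracini}
Record a product distribution by the point $a\in\C^n$ whose $j$-th block lists the probabilities of the first $e_j$ states of the $j$-th variable. The entries of its three-way marginals are polynomials in $a$ which span $P_3$. Thus knowing the marginals of a mixture amounts to knowing the functional $\sum_r\lambda_r\operatorname{ev}_{a_r}\in P_3^*$, whose value at $1$ is $\sum_r\lambda_r$. Differentiating, we see that the model is recoverable if and only if $R$ general double points impose independent conditions on $P_3$. The real stochastic parameters are Zariski dense, so nothing is lost by working over $\C$.

Let $X\subset\p(P_3^*)$ be the closure of the set of evaluations. By Terracini's Lemma, the same condition says that the $R$-th secant variety of $X$ has dimension $R(n+1)-1$.
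\end{remark}

We need the estimate of Taveira Blomenhofer and Casarotti only for Segre varieties.

\begin{theorem}[{\cite[Theorem 4.8]{TBC}}]\label{thm:TBC}
Let $n=n_1+n_2+n_3$. The Segre variety $\p^{n_1}\times\p^{n_2}\times\p^{n_3}$ is not $m$-defective if
\[
 m\le\left\lfloor\frac{(n_1+1)(n_2+1)(n_3+1)}{n+1}\right\rfloor-n-1 .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{MM}}]\label{thm:MM}
Let $X\subset\p^{N-1}$ be an irreducible non-degenerate variety of dimension $n$ with generically finite Gauss map. If $(R+1)(n+1)\le N$ and $X$ is not $(R+1)$-defective, then $X$ is $R$-identifiable.
\end{theorem}

The next lemma is a form of the stationarity argument of B.~\AA dlandsvik \cite{Adl}, see also \cite{TBC}. The \emph{slope} of a non-zero pair of polynomials $F=(f_1,f_2)$ is the rational function $f_2/f_1$, or $\infty$ if $f_1=0$. A space of pairs has \emph{rank one} if all its non-zero elements have the same slope.

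\begin{lemma}\label{lem:ranktwo}
Let $\Lambda$ be a finite-dimensional space of pairs of polynomials whose subspaces of rank one have dimension at most $\omega$. Then the pairs in $\Lambda$ which vanish at $j$ general points form a space of dimension at most
\[
 \max\{\dim\Lambda-2j,\ \omega-j,\ 0\}.
\]
\end{lemma}

\begin{proof}
Call this space $\Lambda_j$. Each new point lowers the dimension by two until we reach the first index $i$ for which $\Lambda_i$ is zero or has rank one. If $\dim\Lambda_i\le1$, then $\Lambda_{i+1}=0$ and we are done.

Otherwise $\Lambda_{i+1}\neq0$. Given $i+1$ general points, the spaces defined by any $i$ of them contain $\Lambda_{i+1}$, so they have the same slope. Exchanging the points one at a time, we see that the slope of $\Lambda_i$ does not depend on the general points. Hence $\Lambda_j$ lies in a fixed subspace of rank one for all $j\ge i$, and $\dim\Lambda_j\le\max\{\omega-j,0\}$.
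\end{proof}

\begin{lemma}\label{lem:restriction}
Let $W$ be a space of polynomials of degree at most two on $\C^m$, with $\dim W>(g-1)(m+1)$. If $\Pi$ is the affine span of $g$ general points, then every polynomial of degree at most two on $\Pi$ is the restriction of an element of $W$.
\end{lemma}

\begin{proof}
Homogenize and take general coordinates $z_1,\dots,z_{m+1}$. The set of initial monomials of $W$ is strongly stable \cite[Theorems 15.20 and 15.23]{Eis}. At most $(g-1)(m+1)$ quadratic monomials involve one of $z_1,\dots,z_{g-1}$, so some $z_iz_j$ with $i,j\ge g$ is initial. Therefore every quadratic monomial in $z_1,\dots,z_g$ is initial. The corresponding forms remain independent after setting the other coordinates equal to zero.
\end{proof}

Finally, if $h$ has degree at most two and $h(a)=h(b)=0$, then
\begin{equation}\label{eq:koszul}
 D_{b-a}h(a)+D_{b-a}h(b)=0 .
\end{equation}
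These relations account for the defectivity of quadrics: for $u\le m+1$, the number of conditions imposed by $u$ general double points on the polynomials of degree at most two on $\C^m$ is $u(m+1)-\binom u2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We argue by removing two variables at a time. Let $x$ and $y$ lie in different blocks. Let $A$ be the rest of the block of $x$, let $B$ be the rest of the block of $y$, and let $C$ be the union of the other blocks. The sets $A$ and $B$ may be empty. Every $f\in P_3$ is uniquely written as
\begin{equation}\label{eq:split}
 f=f_0+xf_1+yf_2+xyf_3,
\end{equation}
where $f_0\in P_3(A\cup B\cup C)$, $f_3\in P_1(C)$ and
\[
 F=(f_1,f_2)\in E:=P_2(B\cup C)\oplus P_2(A\cup C).
\]
First we study the conditions which will be imposed on $E$.

\begin{notation}
For $v=(v',v'')\in\C^2$ we put $v\cdot F=v'f_1+v''f_2$. The \emph{pencil conditions} at $(v,a)\in\C^2\times\C^{n-2}$ are the $n$ conditions
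\[
 F(a)=0,\qquad d(v\cdot F)(a)=0 .
\]
We consider pairs $(v_1,a_1),\dots,(v_u,a_u)$ divided into \emph{groups}. The vectors $v_i$ are equal within a group and non-proportional in different groups. We set $\rho=\sum\binom g2$, where $g$ runs over the sizes of the groups. The \emph{defect} is the dimension of the space of linear relations among the $un$ pencil conditions on $E$.
\end{notation}

The next two lemmas give conditions under which there are no relations besides those coming from \eqref{eq:koszul}.

\begin{lemma}\label{lem:pencil1}
Let $C_1,C_2\subset C$ and $C_3\subset B\cup C$ be disjoint unions of blocks. Assume that $|C_1|,|C_2|\ge u-1$ and that every group has size at most $|C_3|+1$. Assume that all $v_i'$ are non-zero and, if $A\ne\emptyset$, that all $v_i''$ are non-zero. If the points $a_i$ are general, then the defect is at most $\rho$.
\end{lemma}

\begin{proof}
A relation consists of vectors $w_i\in\C^2$ and $\xi_i\in\C^{n-2}$ such that
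\begin{equation}\label{eq:relation}
 \sum_i\bigl(w_i\cdot F(a_i)+v_i\cdot D_{\xi_i}F(a_i)\bigr)=0\qquad\text{for all }F\in E .
\end{equation}
Choose $p_j\in P_1(C_1)$ and $q_j\in P_1(C_2)$ with $p_j(a_i)=q_j(a_i)=\delta_{ij}$. For $i\neq j$ set $\alpha_{ij}=D_{\xi_i}p_j$ and $\beta_{ij}=D_{\xi_i}q_j$. Below, $\kappa$ denotes an arbitrary vector of $\C^2$.

Taking $F=p_jq_k\kappa$ with $j\ne k$ gives $\alpha_{kj}v_k+\beta_{jk}v_j=0$. Thus $\alpha_{kj}=\beta_{jk}=0$ if $j$ and $k$ are in different groups, and $\beta_{jk}=-\alpha_{kj}$ if they are in the same group. In the latter case, choose $\chi\in P_1(C_3)$ equal to $1$ at $a_j$ and to $0$ at the other points of the group. Taking $F=(\chi(q_k-p_k),0)$ gives $\beta_{jk}=\alpha_{jk}$. Hence $\alpha=\beta$ is skew-symmetric and supported on the groups, so it lies in a space of dimension $\rho$.

It remains to show that a relation with $\alpha=\beta=0$ is trivial. If $p\in P_1(C_1)$ vanishes at all the points, then $F=pq_k\kappa$ gives $D_{\xi_k}p=0$. These functions, the constant $1$ and the $p_j$ with $j\ne k$ span $P_1(C_1)$. So the coordinates of $\xi_k$ in $C_1$ vanish, and by symmetry so do those in $C_2$. Now $F=p_kq_k\kappa$ gives $w_k=0$. Finally, let $z$ be a variable outside $C_1\cup C_2$. Taking $F=(zp_k,0)$ if $z\in B\cup C$, and $F=(0,zp_k)$ if $z\in A$, shows that the $z$-coordinate of $\xi_k$ is zero.
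\end{proof}

To accommodate more points we use a splitting argument of the kind employed for Segre varieties in \cite{AOP}.

\begin{lemma}\label{lem:pencil2}
Let $C_0,C_1,C_2\subset C$ and $C_3\subset B\cup C$ be disjoint unions of blocks, and put $u_0=u-|C_0|$. Assume that
\begin{enumerate}
\item at least $|C_0|$ groups have size one, and every group has size at most $|C_3|+1$;
\item $|C_1|,|C_2|\ge u_0-1$ and $\pi:=(|C_1|+1-u_0)(|C_2|+1-u_0)\ge|C_0|$;
\item every block in $C_0$ has size at most $|C_1|+|C_2|+1-u_0$.
\end{enumerate}
If the points $a_i$ and the vectors attached to the groups are general, then the defect is at most $\rho$.
\end{lemma}

\begin{proof}
By semicontinuity one example is enough. By induction on the number of blocks in $C_0$, we construct an example with defect at most $\rho$, in which the projections of the points to $\C^C$ are affinely independent and the solutions in $E$ form a space of dimension at least $\pi-|C_0|$.

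If $C_0=\emptyset$, we apply Lemma~\ref{lem:pencil1}. The pairs $(pq,0)$, where $p\in P_1(C_1)$ and $q\in P_1(C_2)$ vanish at all the points, span a space of solutions of dimension $\pi$.

Now let $Z=\{z_1,\dots,z_b\}$ be a block in $C_0$, let $C'=C\setminus Z$ and $m=|C'|$. Write
\[
 F=F'+\sum_{j=1}^b z_jG_j,\qquad G_j\in H:=P_1(B\cup C')\oplus P_1(A\cup C'),
\]
where $F'$ does not involve $Z$. Take an example $(v_i,a_i)_{b<i\le u}$ for the format without $Z$, and add general pairs $(v_j,a_j)$ for $j\le b$. By (3) we have $u\le m+1$, so all $u$ points are affinely independent in $\C^{C'}$. Extend $a_j$ by the $j$-th unit vector of $\C^Z$ if $j\le b$, and by zero otherwise. The pencil conditions at the extended points become, after an invertible change of equations,
\begin{itemize}
\item the pencil conditions on $F'$ at $(v_i,a_i)$ for $i>b$, and $v_j\cdot F'(a_j)=0$ for $j\le b$;
\item for each $j\le b$, the pencil conditions on $F'+G_j$ at $(v_j,a_j)$, and $v_i\cdot G_j(a_i)=0$ for all $i\ne j$.
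\end{itemize}
The pencil conditions in the first item leave at least $\pi-|C_0|+b\ge b$ independent solutions. Each of the $b$ general conditions which follow removes one of them and creates no relation.

For fixed $j$, the conditions in the second item are independent as functionals of $G_j$. Indeed, $\dim H=2m+2+|A|+|B|$, and the $m+2+|A|+|B|$ pencil conditions cut out the $m$-dimensional space of pairs $h\,(v_j'',-v_j')$ with $h\in P_1(C')$ and $h(a_j)=0$. On this space the other conditions read $h(a_i)=0$, and they are independent. Therefore the second item contributes no relation, and every solution $F'$ of the first item extends to a solution $F$.
\end{proof}

Next we describe the interpolation problems which occur in the induction.

\begin{notation}
A \emph{cluster} of size $g$ consists of points $a_1,\dots,a_g$ and scalars $\mu_1,\dots,\mu_g$. It imposes the conditions
\[
 f(a_i)=0,\qquad \mu_iD_{a_j-a_i}f(a_i)+\mu_jD_{a_j-a_i}f(a_j)=0\quad(i<j).
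\]
Their number $\binom{g+1}2$ is the \emph{length} of the cluster. A \emph{type} on a format prescribes $R$ double points, $s$ simple points, and clusters of given sizes with at most $5\sqrt n$ points in all and total length $\zeta\le2n$, such that
\begin{equation}\label{eq:type}
 R(n+1)+\zeta+s=N .
\end{equation}
The type is \emph{regular} if, for some choice of the points and scalars, only the zero polynomial of $P_3$ satisfies all the conditions. The same then holds for a general choice.

Given a type and the variables $x,y$, we define integers $k$, $t$ and $\rho$ by
\begin{equation}\label{eq:t}
\begin{gathered}
 k=\left\lfloor\frac{2s}{n+1}\right\rfloor,\qquad 0\le\rho<n-2,\\
 t(n-2)-\rho=\dim E-|A|-|B|-\zeta-2R-k .
\end{gathered}
\end{equation}
\end{notation}

The estimates that we need on these numbers are collected in Lemma~\ref{lem:numerics}. That lemma provides an even integer $L\ge24$ and an integer $n_0$, which we are free to enlarge. We call a format with chosen variables $x,y$ \emph{admissible} if $n\ge n_0$ and one of the following holds:
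\begin{enumerate}
\item[(A)] there are $M$ blocks with $4\le M<L$, their sizes differ by at most one, $x$ and $y$ lie in two largest blocks, and $n$ is even if $M=4$;
\item[(B)] every block has size at most $2n/L$.
\end{enumerate}

\begin{proposition}\label{pro:base}
On an admissible format, every type with $R\le n$ is regular.
\end{proposition}

\begin{proof}
Divide the blocks into three unions, each with at least $n/6$ variables. The products of three affine functions, one on each union, lie in $P_3$. For $n_0$ large, Theorem~\ref{thm:TBC} therefore shows that $2n$ general double points impose independent conditions on $P_3$. The conditions of a general cluster are independent linear combinations of the conditions of the double points at $a_1,\dots,a_g$, because for each $i$ the vectors $a_j-a_i$, $j\ne i$, are independent. Since $R+5\sqrt n\le2n$, the double points and the clusters impose $R(n+1)+\zeta$ independent conditions. The $s$ general simple points remove the remaining solutions.
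\end{proof}

\begin{proposition}\label{pro:step}
Consider a type with $R>n$ on an admissible format. There is a type on the format without $x$ and $y$ whose regularity implies that of the given type, and whose number $s'$ of simple points satisfies
\begin{equation}\label{eq:gain}
 \frac{s'}{n-1}\ge\frac{s}{n+1}+\frac15 .
\end{equation}
\end{proposition}

\begin{proof}
By Gauss's theorem on triangular numbers, $\rho=\binom{g_1}2+\binom{g_2}2+\binom{g_3}2$ for some positive integers $g_i$. For $n_0$ large, $g:=g_1+g_2+g_3\le5\sqrt{n-2}$. The new type has clusters of sizes $g_1,g_2,g_3$, of total length $\rho+g\le2(n-2)$, and
\[
 R'=R-t-1,\qquad s'=s-k+t-g .
\]
By Lemma~\ref{lem:numerics}(1), we have $R'\ge0$ and $t-g\ge n/5$. This gives \eqref{eq:gain}, because $s-k\ge s(n-1)/(n+1)$. Equation \eqref{eq:t} can be rewritten as
\begin{equation}\label{eq:dimE}
 \dim E=(tn-\rho)+(|A|+|B|+2)+\zeta+2R'+k .
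\end{equation}
Together with \eqref{eq:split} and \eqref{eq:type}, it yields
\[
 \dim P_3(A\cup B\cup C)=N-\dim E-|C|-1=R'(n-1)+(\rho+g)+s' .
\]
So we have indeed defined a type. Assume that it is regular and that the given type is not. Then every configuration of the given type has a non-zero solution $f$, which we write as in \eqref{eq:split}. We will specialize twice, each time passing to a limit of solutions in $\p(P_3)$.

\smallskip
\emph{Step 1: removing $f_3$.} Put one double point at $(x,y,a)=(\tau^{-1},\tau^{-1},a_0)$ and keep the rest of the configuration fixed. The equations $f=\partial_xf=\partial_yf=0$ give
\[
 f_3(a_0)=\tau^2f_0(a_0),\qquad f_1(a_0)=f_2(a_0)=-\tau f_0(a_0),
\]
and the other derivatives give $\tau^2df_0+\tau\,df_1+\tau\,df_2+df_3=0$ at $a_0$. Recall that $f_3$ is affine and depends only on $C$, that $f_1$ does not depend on $A$, and that $f_2$ does not depend on $B$. Letting $\tau\to0$, we get a non-zero polynomial with $f_3=0$ which satisfies the rest of the configuration and
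\begin{equation}\label{eq:a0}
 F(a_0)=0,\qquad \partial_zf_1(a_0)=0\ \ (z\in B),\qquad \partial_zf_2(a_0)=0\ \ (z\in A).
\end{equation}
These are $|A|+|B|+2$ of the pencil conditions at $(v_0,a_0)$, for a general $v_0$. Such a polynomial exists for every position of the rest of the configuration.

\smallskip
\emph{Step 2: separating $f_0$ from $F$.} We place the rest of the configuration as follows, with a new parameter $\tau$. All the data are general, subject to the stated grouping.
\begin{enumerate}
\item[(i)] We put $R'$ double points at points $(0,0,a)$. Each imposes a double point on $f_0$, and $F(a)=0$.
\item[(ii)] We put $t$ double points at $(v_i/(\mu_i\tau),a_i)$, where the pairs $(v_i,a_i)$ form three groups of sizes $g_1,g_2,g_3$ and $t-g$ further groups of size one. The conditions are
\[
 F(a_i)=0,\qquad f_0(a_i)=0,\qquad \tau\mu_i\,df_0(a_i)+d(v_i\cdot F)(a_i)=0 .
\]
Applying \eqref{eq:koszul} to $v_i\cdot F$, we see that for every $\tau\ne0$ the polynomial $f_0$ satisfies the conditions of the cluster $(a_i,\mu_i)$ given by each group. In the limit, $F$ satisfies the pencil conditions at every $(v_i,a_i)$.
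\item[(iii)] We put the given clusters in the subspace $x=\tau^{-1}$, $y=0$. Then $\tau f_0+f_1$ satisfies their conditions, and so does $f_1$ in the limit. The scalars of a cluster are distinct, so by \eqref{eq:koszul} the quadric $f_1$ vanishes on the line through any two of its points. Hence $f_1$ vanishes on the affine span of each cluster.
\item[(iv)] We put $s-k$ simple points at points $(0,0,a)$, where they impose $f_0(a)=0$. We put the other $k$ at points $(v/\tau,a)$, where they impose $v\cdot F(a)=0$ in the limit.
\end{enumerate}
Let $(f_0,F)\ne0$ be a limit of solutions for $\tau\to0$. The polynomial $f_0$ satisfies a general configuration of the new type, so $f_0=0$. We reach a contradiction by proving that $F=0$.

\smallskip
\emph{Step 3: the residual problem.} Let $\Lambda\subset E$ be defined by \eqref{eq:a0}, the pencil conditions in (ii), and the vanishing in (iii). By Lemma~\ref{lem:numerics}(2) we may apply Lemma~\ref{lem:pencil2} to $(v_0,a_0),\dots,(v_t,a_t)$. So the first two sets of conditions have rank at least $tn-\rho+|A|+|B|+2$.

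They are satisfied by $(h,0)$ whenever $h\in P_2(B\cup C)$ is singular at $a_0,\dots,a_t$. By Lemma~\ref{lem:numerics}(3) and Lemma~\ref{lem:restriction}, these $h$ restrict onto all the quadrics on the affine span of all the points in (iii). The spans of the individual clusters are spanned by disjoint subsets of an affinely independent set, so (iii) imposes $\zeta$ further independent conditions. By \eqref{eq:dimE},
\[
 \dim\Lambda\le2R'+k .
\]

A subspace of $\Lambda$ of rank one consists of pairs $hF_0$, where $F_0$ is a fixed pair of coprime polynomials. If $F_0$ is not constant, then $\deg h\le1$ and the subspace has dimension less than $n$. If $F_0$ is constant, then $v_i\cdot F_0=0$ for at most one group. Hence $h$ is singular at $t-5\sqrt n$ or more of the general points $a_i$, and it belongs to $P_2(B\cup C)$ or to $P_2(A\cup C)$, according to which entry of $F_0$ is non-zero. In both cases the dimension is at most $R'+k/2$ by Lemma~\ref{lem:numerics}(4).

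By Lemma~\ref{lem:ranktwo}, the $R'$ points in (i) leave a subspace of $\Lambda$ of dimension at most $k$. The $k$ general conditions in (iv) reduce it to zero.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Assume \eqref{eq:count}. By Remark~\ref{rem:terracini}, it suffices to prove that the type with $R$ double points, no clusters and $N-R(n+1)$ simple points is regular.

We first choose an order in which to remove the variables, so that the formats are admissible as long as they have at least $n_0$ variables. In case (a) with $M<L$, we always take $x$ and $y$ from two largest blocks, and (A) holds. Case (a) with $M\ge L$ is contained in (b). In case (b), let $q=\lfloor n/L\rfloor$ and write the variables, block after block, in $L$ rows of length $q$, leaving fewer than $L$ of them aside. Each column meets each block at most once. We delete the columns one after the other, two entries at a time. When $n'$ variables and $q'$ non-empty columns remain, we have $n'\ge L(q'-1)$, and every block has size at most $q'+L$. So (B) holds, provided that $n'\ge n_0\ge L(L+1)$.

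Now apply Proposition~\ref{pro:step} repeatedly, as long as the format has at least $n_0$ variables and the double points outnumber the variables. After $j$ steps there are $n_j=n-2j$ variables and $s_j$ simple points. By \eqref{eq:gain} and \eqref{eq:type},
\[
 \frac j5\le\frac{s_j}{n_j+1}\le\frac1{n_j+1}\binom{n_j+3}3\le\frac{(n_j+3)^2}6 .
\]
If $n\ge n_*:=n_0+2(n_0+3)^2$, this excludes $n_j<n_0$. Hence the process stops at an admissible format with at most $n_j$ double points. The last type is regular by Proposition~\ref{pro:base}, and so are all the preceding ones. \hfill\qedsymbol

\section{The Gauss map and proof of Corollary \ref{cor:ident}}

\begin{proof}[Proof of Corollary \ref{cor:ident}]
The variety $X$ of Remark~\ref{rem:terracini} is irreducible, non-degenerate and of dimension $n$. Suppose that it has the same tangent space at the points given by $a,b\in\C^n$. For variables $z,w$ in different blocks, the polynomial $(z-a_z)(w-a_w)\in P_3$ is singular at $a$, hence at $b$. This forces $a=b$, so the Gauss map is generically finite. By Theorem~\ref{thm:main}, $X$ is not $(R+1)$-defective, and we conclude by Theorem~\ref{thm:MM}.
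\end{proof}

\begin{remark}\label{rem:binary}
If all the variables are binary, then $P_3$ is the space of cubics on $\p^M$ which are singular at the $M$ coordinate points at infinity. Together with $R$ general points, these form $M+R$ general points. By the Alexander--Hirschowitz Theorem \cite{AH95}, general double points impose the expected number of conditions on cubics, except for seven points in $\p^4$. So for $M\ge4$ binary variables, \eqref{eq:count} is sufficient except when $(M,R)=(4,3)$.
\end{remark}

\appendix
\section{Numerical Computations}

\begin{lemma}\label{lem:numerics}
There are an even integer $L\ge24$ and an integer $n_0$ such that the following statements hold for every type on an admissible format, with $k$ and $t$ as in \eqref{eq:t}.
\begin{enumerate}
\item $n/5+5\sqrt n\le t<n$.
\item Let $u=t+1$. If the groups of size at least two contain at most $5\sqrt n$ points in all, then there are $C_0,C_1,C_2,C_3$ satisfying the hypotheses of Lemma~\ref{lem:pencil2}.
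\item The elements of $P_2(B\cup C)$ singular at $t+1$ general points form a space of dimension greater than $5n^{3/2}$.
\item The number $R-t-1+k/2$ is at least $n$. It is also at least the dimension of the space of elements of $P_2(B\cup C)$, or of $P_2(A\cup C)$, which are singular at $\lceil t-5\sqrt n\rceil$ general points.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:type} and $\zeta\le2n$ we have
\begin{equation}\label{eq:2Rk}
 2R+k=\frac{2N}{n+1}+O(1).
\end{equation}
Therefore, uniformly in the type,
\[
 t=\frac1n\left(\dim E-\frac{2N}{n+1}\right)+O(1),\qquad R-t-1+\frac k2=\frac N{n+1}+O(n).
\]

Let $S$ be $B\cup C$ or $A\cup C$. For $1\le u\le|S|+1$, let $\Delta(u)$ be the dimension of the space of elements of $P_2(S)$ singular at $u$ general points. Order the blocks of $S$, and let $m_z$ be the number of variables in the blocks preceding that of $z$. Then
\begin{equation}\label{eq:Delta}
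 \dim P_2(S)-u(|S|+1)+\binom u2\le\Delta(u)\le\sum_{z\in S}\max\{m_z+1-u,0\}.
\end{equation}
The lower bound follows from the count after \eqref{eq:koszul}. For the upper bound, filter by the last block occurring in a polynomial $h$. If $z$ is in that block, then $\partial_zh$ is an affine function of $m_z$ variables which vanishes at $u$ general points.

We treat three cases. The first determines $L$, after which only finitely many values of $M$ remain.

\smallskip
\emph{Small blocks.} Let $n\to\infty$ with all blocks of size $o(n)$. Then $\dim E\sim n^2$ and $N/(n+1)\sim n^2/6$, so $t\sim2n/3$. This gives (1). For (2), choose unions of blocks in $C$ with $|C_0|\sim19n/30$ and $|C_1|,|C_2|,|C_3|\sim n/10$; then $u_0\sim n/30$. For $u\sim2n/3$, both bounds in \eqref{eq:Delta} are asymptotic to $n^2/18$, which gives (3) and (4). Hence the statements hold in case (B) once $L$ and $n_0$ are large enough.

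\smallskip
\emph{A fixed number $M\ge5$ of blocks.} Put $e=n/M$ and let $e\to\infty$. Then
\begin{equation}\label{eq:fixedM}
\begin{gathered}
 \dim E=(M-1)(M-2)e^2+O(e),\qquad \frac N{n+1}=\frac{(M-1)(M-2)}6e^2+O(e),\\
 t=\theta e+O(1),\qquad\text{where }\ \theta=\frac{2(M-1)(M-2)}{3M}.
\end{gathered}
\end{equation}
Statement (1) follows from $1/4\le\theta/M<2/3$.

The number $\theta$ is not an integer, because $M\nmid4$, and $\theta<M-3$, because $(M-4)(M+1)>0$. So we can take for $C_0$ a union of $\lfloor\theta\rfloor$ blocks of $C$, for $C_1$ and $C_2$ two other blocks of $C$, and $C_3=B$. Then $u_0/e$ tends to $\theta-\lfloor\theta\rfloor\in(0,1)$, which gives (2).

For $u\sim\theta e$, the lower bound in \eqref{eq:Delta}, divided by $e^2$, tends to
\begin{equation}\label{eq:lower}
 \frac{(M-1-\theta)^2-(M-1)}2=\frac{M-1}{18M^2}\bigl((M-1)(M+4)^2-9M^2\bigr)>0 .
\end{equation}
This gives (3). Put $w=M-2-\theta=(M^2-4)/(3M)$. The upper bound in \eqref{eq:Delta}, divided by $e^2$, tends to
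\[
 \sum_{i\ge0}\max\{w-i,0\}\le\frac12\left(w+\frac12\right)^2,
\]
where the inequality holds by convexity. For $M=5$ the right-hand side is $361/200<2$. For $M\ge6$ it is less than $(2M+3)^2/72$, which is less than $(M-1)(M-2)/6$ because $8M^2-48M+15>0$. This gives (4).

\smallskip
\emph{Four blocks.} Formulas \eqref{eq:fixedM} and \eqref{eq:lower} still hold, with $\theta=1$, so (1) and (3) follow as before. Statement (2) requires the lower order terms. The two blocks of $C$ have the same size $c$, and the blocks of $x$ and $y$ have the same size $b\in\{c,c+1\}$. We have
\[
 \dim E-|A|-|B|=2(c+1)^2+4c(b-1)=c(n-2)+2bc+2c+2
\]
and
\[
 N=bc(n+1)+b^2+3bc+c^2+2b+2c+1 .
\]
So $N/(n+1)=bc+5c/4+O(1)$. By \eqref{eq:t} and \eqref{eq:2Rk},
\[
 t(n-2)-\rho\le c(n-2)-\frac c2+O(1),
\]
and therefore $t\le c$ for large $n$. Thus (2) holds with $C_0=\emptyset$, with the two blocks of $C$ as $C_1$ and $C_2$, and with $C_3=B$.

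For (4), let $u=\lceil t-5\sqrt n\rceil$. Each of the three blocks of $S$ has at least $u$ variables. Apply Lemma~\ref{lem:pencil1} to these three blocks, with $A$ empty, a single group and $v=(1,0)$. It shows that there are at most $\binom u2$ relations among the conditions of $u$ general double points on $P_2(S)$. Hence the lower bound in \eqref{eq:Delta} is an equality, and $\Delta(u)\sim e^2/2$, whereas $N/(n+1)\sim e^2$.
\end{proof}

\end{document}
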